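\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{{\overline{\gamma}}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\DT}{\mathbb D(\mathcal T)}
\newcommand{\UT}{\mathbf U(\mathcal T)}
\newcommand{\HT}{\mathbf H_2(\mathcal T)}
\newcommand{\bc}{\mathbf c}
\newcommand{\bd}{\mathbf d}
\newcommand{\bt}{\mathbf t}
\newcommand{\bk}{\mathbf k}
\newcommand{\cK}{\mathcal K}
\newcommand{\ii}{\mathrm i}

\begin{document}

\title[Finite Pick tests on a homogeneous tree]{Finite Pick tests for Schur multipliers on a homogeneous tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

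\begin{abstract}
Alpay and Volok characterized the Schur multipliers among the causal stationary operators on a homogeneous tree by the positivity of all their Pick matrices. We show that matrices of size three suffice, and that three is optimal. This holds for an arbitrary function, given on an arbitrarily small open subset of the ``unit disk'' of the tree. More generally, we characterize the subsets on which some fixed size suffices, and obtain sharp bounds for that size. For holomorphic functions on the whole disk size one suffices, and the estimate given by Cauchy's formula characterizes the Hardy space.
\end{abstract}

\maketitle

\section{Introduction}
In this paper we determine how much positivity is needed to recognize a Schur multiplier on a homogeneous tree $\mathcal T$. The question comes from the work of Alpay and Volok \cite{AV} on stationary multiscale systems. In their function theory the scalars are replaced by a commutative $C^*$-algebra $\K$, the unit disk by an open set $\DT\subset\K$, and $H_\infty$ by the algebra $\UT$ of causal stationary operators. From a version of Cauchy's formula they deduced that $S\in\UT$ is a Schur multiplier if and only if a certain kernel $\cK_S$ is positive \cite[Theorem 6.2]{AV}. This criterion presupposes that $S$ belongs to $\UT$, uses the whole of $\DT$, and involves Pick matrices of every size. Time-varying Nevanlinna--Pick theory \cite{BGK}, \cite{DD} disposes of the first two requirements but relies on the third. Positivity of every size is also the condition used in the later theories of Schur multipliers on trees \cite{ADV} and over $W^*$-correspondences \cite{MS}.

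We remove all three requirements at once. For $\Omega\subset\DT$, let $h(\Omega)$ be the least $N$ such that every function $f:\Omega\to\K$ with positive $N\times N$ Pick matrices extends to a Schur multiplier. We prove that
\[
h(\Omega)=3\quad\text{for every $\Omega$ with non-empty interior,}
\]
and for many much thinner sets as well. For an arbitrary set we prove that
\[
r(\Omega)\le h(\Omega)\le 2r(\Omega)+1,
\]
where $r(\Omega)$ is the number of Cauchy kernels with poles in $\Omega$ needed to approximate, scale by scale, any linear combination of such kernels. Both bounds are attained for every value of $r(\Omega)$. Thus a finite test exists precisely when $r(\Omega)<\infty$.

The paper is arranged as follows. Section \ref{s2} recalls the setting of \cite{AV}, and Section \ref{s3} reduces the problem to one about scalar functions. The bounds for arbitrary sets and their sharpness are Theorems \ref{main} and \ref{sharp}. Section \ref{s5} contains the three-point theorem (Theorem \ref{three}) and a finite test for products of sets of small Hausdorff dimension. In Section \ref{s6} we show that one point suffices for holomorphic functions on $\DT$, and prove a converse to Cauchy's formula.

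Let us compare these results with the classical ones. By a theorem of Hindmarsh \cite{H}, a function on an open subset of the unit disk with positive $3\times3$ Pick matrices is analytic. See \cite{BKR} for an indefinite version and for the notion of a Hindmarsh set, and \cite{B} for a quaternionic version. Such a function need not extend to a Schur function, and on a small disk no finite size guarantees an extension (Remark \ref{disk}). Aleman, Hartz, McCarthy and Richter \cite{AHMR} studied finite tests for other reproducing kernel spaces, and showed that there is none for the Dirichlet space or for the Drury--Arveson space in two or more variables.

\section{The stationary multiscale setting}\label{s2}
We recall what we need from \cite[Sections 4--6]{AV}; the point evaluation used there is modelled on that of \cite{ADD}. Let $\mathcal T$ be a homogeneous tree of order $q\ge2$ with a distinguished boundary point, and let $\g$ be the isometry of $\ell_2(\mathcal T)$ induced by the shift towards that point. The projections $\omega_n=\g^n\g^{*n}-\g^{n+1}\g^{*(n+1)}$, $n\ge0$, are mutually orthogonal with sum $1$, and $\g$ maps the range of $\omega_n$ onto that of $\omega_{n+1}$. A bounded operator $S$ belongs to $\UT$ if and only if $\omega_mS\omega_n=0$ for $m<n$ and
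\[
\omega_mS\omega_n=s_{m,n}\g^{m-n}\omega_n,\qquad s_{m,n}\in\C,\quad m\ge n.
\]
Let $A_S$ be the transpose of the matrix $(s_{m,n})$. Then $S\mapsto A_S$ is an isometry of $\UT$ onto the bounded upper triangular matrices on $\ell_2=\ell_2(\mathbb Z_+)$. The Hardy space $\HT$ consists of those $F$ for which $A_F$ is Hilbert--Schmidt, with the corresponding norm $\|F\|_2$. One calls $S$ a \emph{Schur multiplier} if $F\mapsto SF$ is a contraction of $\HT$. This is equivalent to $\|A_S\|\le1$, as one sees by taking $F=F\omega_0$.

The algebra of constants $\K$ consists of the operators $\bc=\sum c_n\omega_n$ with $(c_n)\in\ell_\infty$, and $\K_2$ of those with $(c_n)\in\ell_2$. We identify $\bc$ with the sequence $(c_n)$ and put
\[
(\bc^{(k)})_n=c_{n+k},\qquad(\bc^{[k]})_n=c_nc_{n+1}\cdots c_{n+k-1},\qquad \bc^{[0]}=1.
\]
Since $\|\bc^{[k]}\|$ is submultiplicative in $k$, the disk of the tree is
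\[
\DT=\{\bc:\ \lim_k\|\bc^{[k]}\|^{1/k}<1\}=\{\bc:\ \|\bc^{[k]}\|<1\text{ for some }k\}.
\]
It is open, and $\|\bc^{[k]}\|$ decays geometrically, locally uniformly in $\DT$. If $z\in\C^m$ and $\bt\in\K$, the sequence $(z,\bt)=(z_0,\dots,z_{m-1},t_0,t_1,\dots)$ belongs to $\DT$ if and only if $\bt$ does. The value of $S\in\UT$ at $\bc\in\DT$ is the element of $\K$ given by
\[
S(\bc)_n=\sum_{k\ge0}(\bc^{[k]})_n\,s_{n+k,n}.
\]
Cauchy's formula \cite[Theorem 5.3]{AV} reads $[F(\bc),\bk]=[F,K_\bc\bk]$ for $F\in\HT$ and $\bk\in\K_2$, where $K_\bc=(1-\g\,\overline\bc)^{-1}$ and square brackets denote inner products.

Let $(e_n)$ be the standard basis of $\ell_2$ and $P_n$ the projection onto the closed span of $e_n,e_{n+1},\dots$. We shall work with the conjugated columns of $K_\bc$, namely
\[
x_n(\bc)=e_n+c_ne_{n+1}+c_nc_{n+1}e_{n+2}+\cdots\in\ell_2 .
\]
They satisfy $K_\bc(\bc)_n=\|x_n(\bc)\|^2$ and
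\begin{equation}\label{tail}
S(\bc)_n=[A_Sx_n(\bc),e_n],\qquad P_nx_m(\bc)=c_m\cdots c_{n-1}\,x_n(\bc)\quad(m\le n).
\end{equation}
We denote by $\mathcal E$ the set of vectors in $\ell_2$ whose support is of the form $\{0,\dots,m\}$. It is dense in $\ell_2$. Every $u\in\mathcal E$ equals $u_0x_0(\bc)$ for a finitely supported $\bc$: take $c_j=u_{j+1}/u_j$ for $j<m$ and $c_j=0$ otherwise.

\section{Pick matrices and interpolation}\label{s3}
Throughout, $\Omega$ is a non-empty subset of $\DT$. For any function $f:\Omega\to\K$ we define, by the formula used in \cite{AV} for elements of $\UT$,
\[
\cK_f(\bc,\bd)=\sum_{k=0}^\infty\bc^{[k]}\bigl(1-f(\bc)\overline{f(\bd)}\bigr)^{(k)}\overline\bd^{[k]}.
\]

\begin{definition}
The kernel $\cK_f$ is \emph{$N$-positive} if the Pick matrix $(\cK_f(\bc_i,\bc_j))_{i,j=1}^N$ is positive over $\K$ for all $\bc_1,\dots,\bc_N\in\Omega$. It is \emph{positive} if this holds for every $N$. The \emph{test order} $h(\Omega)$ is the least $N\ge1$ such that every $f:\Omega\to\K$ with $N$-positive kernel is the restriction of a Schur multiplier. If there is no such $N$, then $h(\Omega)=\infty$.
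\end{definition}

Put $y_n(\bc)=\sum_{k\ge0}(\bc^{[k]})_nf(\bc)_{n+k}\,e_{n+k}$. Then
\[
\cK_f(\bc,\bd)_n=[x_n(\bc),x_n(\bd)]-[y_n(\bc),y_n(\bd)].
\]
Hence $N$-positivity means that
\begin{equation}\label{pos}
\Bigl\|\sum_{i=1}^Na_iy_n(\bc_i)\Bigr\|\le\Bigl\|\sum_{i=1}^Na_ix_n(\bc_i)\Bigr\|\qquad(n\ge0,\ a_i\in\C,\ \bc_i\in\Omega).
\end{equation}

The next proposition is a form of the known time-varying Nevanlinna--Pick theorem \cite{BGK}, \cite{DD}. We include the standard realization argument.

\begin{proposition}\label{NP}
A function $f:\Omega\to\K$ is the restriction of a Schur multiplier if and only if $\cK_f$ is positive.
\end{proposition}

\begin{proof}
If $f$ is the restriction of $S\in\UT$, then \eqref{tail} and triangularity give
\begin{equation}\label{lin}
y_n(\bc)=P_nA_Sx_n(\bc).
\end{equation}
So \eqref{pos} holds for every $N$ when $\|A_S\|\le1$.

Conversely, write $\cK_f(\bc,\bd)_n=[g_n(\bc),g_n(\bd)]$, with $g_n$ taking values in a Hilbert space $\mathcal G_n$. Since
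\[
\cK_f(\bc,\bd)_n=1-f(\bc)_n\overline{f(\bd)_n}+c_n\overline{d_n}\,\cK_f(\bc,\bd)_{n+1},
\]
there is a contraction $U_n:\C\oplus\mathcal G_{n+1}\to\C\oplus\mathcal G_n$ which maps $(1,c_ng_{n+1}(\bc))$ to $(f(\bc)_n,g_n(\bc))$ for all $\bc\in\Omega$. Every solution of
\begin{equation}\label{sys}
(v_k,\xi_k)=U_k(u_k,\xi_{k+1}),\qquad n\le k<m,
\end{equation}
satisfies $\sum|v_k|^2\le\sum|u_k|^2+\|\xi_m\|^2$. For finitely supported $u$, solve \eqref{sys} backwards with $n=0$, $m$ large and $\xi_m=0$, and put $Au=v$. This defines an upper triangular contraction $A$.

If $u=x_n(\bc)$, then $v_k=u_kf(\bc)_k$ and $\xi_k=u_kg_k(\bc)$ solve \eqref{sys}. Subtracting the solution with the same input and $\xi_m=0$, we get
\[
\bigl|f(\bc)_n-[A(1-P_m)u,e_n]\bigr|\le|u_m|\,\|g_m(\bc)\|\le|u_m|\,\|x_m(\bc)\|=\|P_mu\|.
\]
Letting $m\to\infty$ gives $f(\bc)=S(\bc)$, where $A_S=A$.
\end{proof}

We call a scalar function $\varphi:\Omega\to\C$ \emph{$N$-contractive at scale $n$} if
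\[
\Bigl|\sum_{i=1}^Na_i\varphi(\bc_i)\Bigr|\le\Bigl\|\sum_{i=1}^Na_ix_n(\bc_i)\Bigr\|\qquad(a_i\in\C,\ \bc_i\in\Omega),
\]
and \emph{contractive at scale $n$} if this holds for every $N$.

\begin{lemma}\label{scalar}
The following statements are true.
\begin{enumerate}
\item The function $f=\varphi\,\omega_n$ has an $N$-positive kernel if and only if $\varphi$ is $N$-contractive at scale $n$.
\item $h(\Omega)\le N$ if and only if, at every scale, each $N$-contractive function is contractive.
\end{enumerate}
\end{lemma}

\begin{proof}
For $f=\varphi\,\omega_n$ we have $y_m=0$ if $m>n$, and $y_m(\bc)=c_m\cdots c_{n-1}\varphi(\bc)e_n$ if $m\le n$. Thus \eqref{pos} at scale $n$ is the $N$-contractivity of $\varphi$. By \eqref{tail} and $\|P_n\|=1$, it implies \eqref{pos} at all other scales. This proves (1) and, with Proposition \ref{NP}, the necessity in (2).

For the sufficiency, let $\cK_f$ be $N$-positive. For every unit vector $u$ the function $[y_n(\cdot),u]$ is $N$-contractive at scale $n$, hence contractive. Taking the supremum over $u$ gives \eqref{pos} for any number of points, and Proposition \ref{NP} applies.
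\end{proof}

\section{The test order of an arbitrary set}\label{s4}
Let
\[
\Sigma_N^n=\Bigl\{\sum_{i=1}^Na_ix_n(\bc_i):\ a_i\in\C,\ \bc_i\in\Omega\Bigr\},
\]
and let $\mathcal H_n$ be the closure of $\bigcup_N\Sigma_N^n$. If $\varphi$ is $2N$-contractive at scale $n$, then
\begin{equation}\label{Phi}
\Phi\Bigl(\sum_{i=1}^Na_ix_n(\bc_i)\Bigr)=\sum_{i=1}^Na_i\varphi(\bc_i)
\end{equation}
is a well defined $1$-Lipschitz function on $\Sigma_N^n$.

\begin{definition}
The \emph{rank} $r(\Omega)$ is the least $N\ge1$ such that $\Sigma_N^n$ is dense in $\mathcal H_n$ for every $n$. If there is no such $N$, then $r(\Omega)=\infty$.
\end{definition}

By \eqref{tail}, $P_n\Sigma_N^0\subset\Sigma_N^n$. Hence $r(\Omega)\le N$ whenever $\Sigma_N^0$ is dense in $\ell_2$. For instance $r(\DT)=1$, since in that case $\Sigma^0_1$ contains $\mathcal E$.

\begin{theorem}\label{main}
For every $\Omega\subset\DT$,
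\[
r(\Omega)\le h(\Omega)\le2r(\Omega)+1.
\]
Moreover, $r(\Omega)$ is exactly the least $N$ such that every $S\in\UT$ whose kernel is $N$-positive on $\Omega$ agrees on $\Omega$ with a Schur multiplier.
\end{theorem}

\begin{proof}
Let $1\le N<r(\Omega)$. For some $n$ there is a unit vector $u\in\mathcal H_n$ outside the closure of $\Sigma_N^n$. Since $\Sigma_N^n$ is invariant under scalar multiplication and spans a dense subspace of $\mathcal H_n$, the number
\[
\theta=\sup\{|[v,u]|:\ v\in\Sigma_N^n,\ \|v\|=1\}
\]
satisfies $0<\theta<1$. The function $\varphi(\bc)=\theta^{-1}[x_n(\bc),u]$ is then $N$-contractive but not contractive at scale $n$. By Lemma \ref{scalar}, the kernel of $\varphi\,\omega_n$ is $N$-positive but not positive. This function is the restriction of the element $S\in\UT$ with $A_S=\theta^{-1}[\,\cdot\,,u]e_n$. Both lower bounds follow.

Now let $r=r(\Omega)<\infty$. If $S\in\UT$ has an $r$-positive kernel on $\Omega$, then \eqref{pos} and \eqref{lin} give $\|P_nA_Sv\|\le\|v\|$ on $\Sigma_r^n$, and hence on $\mathcal H_n$. So the kernel is positive on $\Omega$, and the last assertion follows from Proposition \ref{NP}.

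Finally, let $\varphi$ be $(2r+1)$-contractive at scale $n$. The function $\Phi$ of \eqref{Phi}, with $N=r$, extends by continuity to $\mathcal H_n$, and $|\Phi(u)|\le\|u\|$. Given $u\in\mathcal H_n$, $a\in\C$ and $\bc\in\Omega$, choose $u_k,u_k'\in\Sigma_r^n$ with $u_k\to u$ and $u_k'\to u+ax_n(\bc)$. The inequality
\[
|\Phi(u_k')-\Phi(u_k)-a\varphi(\bc)|\le\|u_k'-u_k-ax_n(\bc)\|
\]
holds because it involves only $2r+1$ points. In the limit,
\[
\Phi(u+ax_n(\bc))=\Phi(u)+a\varphi(\bc).
\]
By induction, \eqref{Phi} holds for sums of any length. Thus $\varphi$ is contractive, and Lemma \ref{scalar} gives $h(\Omega)\le2r+1$.
\end{proof}

\begin{theorem}\label{sharp}
For every integer $r\ge1$ there is a set of rank $r$ and test order $r$, and a set of rank $r$ and test order $2r+1$. There are also sets of infinite test order.
\end{theorem}

The second example is built by induction. Call a family of pairs $(z_i,\tau_i)\in\mathcal E\times\C$ \emph{$C$-admissible} if
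\[
\Bigl|\sum a_i\tau_i\Bigr|\le C\Bigl\|\sum a_iz_i\Bigr\|\quad\text{whenever at most $2r$ of the $a_i$ are non-zero.}
\]
We shall use Kirszbraun's theorem \cite{Ki}: a Lipschitz map from a subset of a Euclidean space to a Euclidean space extends to the whole space with the same constant.

\begin{lemma}\label{step}
Let a finite $C$-admissible family with $C<1$ and a vector $v\in\mathcal E$ be given. One can add $r$ pairs, whose first components sum to a non-zero multiple of $v$, so that the enlarged family is $C'$-admissible for some $C'<1$.
\end{lemma}

\begin{proof}
On combinations of at most $r$ of the given vectors, $\sum a_iz_i\mapsto\sum a_i\tau_i$ is well defined and $C$-Lipschitz. Extend it to the point $v$ by Kirszbraun's theorem, and call the new value $\tau$. By homogeneity,
\begin{equation}\label{kir}
\Bigl|b\tau+\sum a_i\tau_i\Bigr|\le C\Bigl\|bv+\sum a_iz_i\Bigr\|
\end{equation}
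for all $b\in\C$, provided that at most $r$ of the $a_i$ are non-zero. If $r=1$, we add the pair $(v,\tau)$ and are done.

Let $r\ge2$. Choose $m$ such that $P_m$ annihilates $v$ and all the $z_i$. Put
\[
p_j=e_{m+j-1}\quad(1\le j<r),\qquad p_r=-(p_1+\dots+p_{r-1}).
\]
Write $v=w_1+\dots+w_r$, where each $w_j$ has support exactly $\{0,\dots,m+r-2\}$. We add the pairs
\[
(p_j+\varepsilon w_j,\ \varepsilon\tau/r),\qquad 1\le j\le r.
\]
For small $\varepsilon>0$ they lie in $\mathcal E\times\C$, and their sum is $\varepsilon(v,\tau)$.

Let $(u,\sigma)$ be a combination of at most $2r$ pairs of the enlarged family. Denote by $b_1,\dots,b_r$ the coefficients of the new pairs, and by $(u',\sigma')$ the contribution of the old ones. If some $b_j$ vanishes, put $\beta=0$. Otherwise put $\beta=b_r$; in this case at most $r$ old pairs occur. Set
\[
u''=\beta\varepsilon v+u',\qquad\sigma''=\beta\varepsilon\tau+\sigma',\qquad b_j'=b_j-\beta,\qquad p=\sum b_j'p_j.
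\]
Then $|\sigma''|\le C\|u''\|$, by admissibility in the first case and by \eqref{kir} in the second. Also
\[
u=p+u''+\varepsilon\sum b_j'w_j,\qquad\sigma=\sigma''+\frac{\varepsilon\tau}r\sum b_j'.
\]
One of the $b_j'$ is zero, and any $r-1$ of the $p_j$ are independent. Hence $\sum|b_j'|$ is at most a constant, depending only on $r$, times $\|p\|$. Since $p\perp u''$, we obtain
\[
\|u\|\ge(1-M\varepsilon)\|p+u''\|,\qquad|\sigma|\le(C+M\varepsilon)\|p+u''\|,
\]
with $M$ independent of $\varepsilon$ and of the coefficients. It remains to take $\varepsilon$ so small that $C+2M\varepsilon<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $E$ be a subset of the open unit disk, and let $\Omega$ consist of the constant sequences with value in $E$. The Hankel determinant $\det(u_{i+j})_{i,j=0}^N$ vanishes for $u\in\Sigma_N^0$, hence on the closure of this set. For a sum of $N+1$ distinct vectors $(1,z,z^2,\dots)$ it is the square of a non-zero Vandermonde determinant. Thus $r(\Omega)\ge\#E$. Since $h(\Omega)\le\#E$ by Proposition \ref{NP}, we get $r(\Omega)=h(\Omega)=\#E\in\{1,2,\dots,\infty\}$. This gives the first and the last example.

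For the remaining one, start from the vectors
\[
z_j=(1,j,\dots,j^{2r-1},0,0,\dots),\qquad1\le j\le2r+1.
\]
Any $2r$ of them are independent, and $z_1$ is a combination of the others. Take $\tau_1\ne0$ small and $\tau_2=\dots=\tau_{2r+1}=0$, so that this family is $\frac12$-admissible. Apply Lemma \ref{step} successively to the terms of a sequence in $\mathcal E$ which is dense in $\ell_2$. The union of the resulting families is $1$-admissible.

Write its members as $z_i=\lambda_ix_0(\bc_i)$ with $\bc_i$ finitely supported. Let $\Omega=\{\bc_i\}$ and $\varphi(\bc_i)=\tau_i/\lambda_i$. By admissibility, $\varphi$ is well defined and $2r$-contractive at scale $0$. It is not contractive, because of the linear relation among $z_1,\dots,z_{2r+1}$. Hence $h(\Omega)\ge2r+1$. On the other hand $\Sigma_r^0$ is dense in $\ell_2$, so that $r(\Omega)\le r$. By Theorem \ref{main}, both inequalities are equalities.
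\end{proof}

\section{The three-point theorem}\label{s5}
The \emph{slices} of $\Omega$ are the sets $\Omega_{m,\bt}=\{z\in\C^m:(z,\bt)\in\Omega\}$, where $m\ge1$ and $\bt\in\DT$.

\begin{definition}
The set $\Omega$ is \emph{thick} if, for infinitely many $m$, the closure of some slice $\Omega_{m,\bt}$ has positive Lebesgue measure in $\C^m$. It is \emph{real thick} if it consists of real sequences and the same condition holds with $\R^m$ in place of $\C^m$.
\end{definition}

Every set with non-empty interior is thick. So are the compact set $\{\bc:|c_n|\le2^{-n}\text{ for all }n\}$ and its countable subset of finitely supported sequences with entries in $\mathbb Q+\ii\mathbb Q$. The order interval $\{\bc:0\le\bc\le\delta\}$, $0<\delta<1$, is real thick.

\begin{theorem}\label{three}
Let $\Omega$ be thick or real thick. A function $f:\Omega\to\K$ is the restriction of a Schur multiplier if and only if $\cK_f$ is $3$-positive, and the multiplier is then unique. Moreover, $2$-positivity is not sufficient on any such set. Thus $h(\Omega)=3$.
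\end{theorem}

In the next lemma linearity is obtained by differentiating a Lipschitz function. Kowalski and S\l odkowski \cite{KS} used this idea to characterize the characters of a Banach algebra.

\begin{lemma}\label{diff}
Fix $n$ and $N$. Let $V_k$ be finite-dimensional subspaces of $P_n\ell_2$ whose orthogonal projections $Q_k$ tend strongly to $P_n$. Assume that, for each $k$, the closure of $\Sigma_N^n\cap V_k$ has positive Lebesgue measure in $V_k$. Then $\Sigma_{2N}^n$ is dense in $P_n\ell_2$, and every $(2N+1)$-contractive function at scale $n$ is contractive.
\end{lemma}

\begin{proof}
Let $\varphi$ be $(2N+1)$-contractive (for the density assertion take $\varphi=0$). Fix $k$ and put $Y=\Sigma_N^n\cap V_k$. Extend the function \eqref{Phi} from $Y$ to a Lipschitz function $\Phi$ on $V_k$. By Rademacher's theorem $\Phi$ is real differentiable almost everywhere, hence at some Lebesgue density point $u_*$ of $\overline Y$. Let $L_k:V_k\to\C$ be its real linear differential at $u_*$.

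Since $u_*$ is a density point, for every $v\in V_k$ there are points $u(s,v)\in Y$ with $u(s,v)=u_*+sv+o(s)$ as $s\downarrow0$. Therefore
\begin{equation}\label{quot}
\frac{u(s,v)-u(s,0)}s\to v,\qquad\frac{\Phi(u(s,v))-\Phi(u(s,0))}s\to L_kv.
\end{equation}
These quotients involve $2N$ points of $\Omega$. So $V_k$ lies in the closure of $\Sigma_{2N}^n$, which proves the density. Using one more point, we obtain
\[
|L_kv-a\varphi(\bc)|\le\|v-ax_n(\bc)\|\qquad(v\in V_k,\ a\in\C,\ \bc\in\Omega).
\]
The choice $a=0$ gives $|L_kv|\le\|v\|$, and the choice $v=Q_k(ax_n(\bc))$ gives
\begin{equation}\label{limit}
a\varphi(\bc)=\lim_{k\to\infty}L_kQ_k(ax_n(\bc)).
\end{equation}
As $L_kQ_k$ is additive, every finite sum satisfies
\[
\Bigl|\sum a_i\varphi(\bc_i)\Bigr|=\lim_{k\to\infty}\Bigl|L_kQ_k\sum a_ix_n(\bc_i)\Bigr|\le\Bigl\|\sum a_ix_n(\bc_i)\Bigr\|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
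Let $\Omega$ be thick and fix $n$. Take a slice $\Omega_{m,\bt}$ with $m>n$ whose closure has positive measure. The vector $x_m(z,\bt)$ does not depend on $z$. Let $V$ be the space with basis
\begin{equation}\label{basis}
e_n,\ \dots,\ e_{m-1},\ x_m(z,\bt).
\end{equation}
In this basis $ax_n(z,\bt)$ has the coordinates $(a,az_n,\dots,az_n\cdots z_{m-1})$. As a function of $(a,z_n,\dots,z_{m-1})$, this is a polynomial map which restricts to a diffeomorphism of $(\C\setminus\{0\})^{m-n+1}$. By Fubini's theorem, the closure of $\Sigma_1^n\cap V$ has positive measure in $V$. As $m\to\infty$, the projections onto these spaces tend strongly to $P_n$. Lemma \ref{diff} with $N=1$ and Lemma \ref{scalar} give $h(\Omega)\le3$.

If $\Omega$ is real thick, all $x_n(\bc)$ lie in the real space $\ell_2$. Let $\varphi$ be $3$-contractive. We repeat the proof of Lemma \ref{diff}, taking for $V_k$ the real spans of the vectors \eqref{basis}, and for $Y$ the real multiples of the vectors $x_n(\bc)$ which lie in $V_k$. This gives \eqref{quot}, and \eqref{limit} for real $a$. Applying $3$-contractivity to
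\[
u(s,v)+\ii\,u(s,w)-(1+\ii)\,u(s,0)
\]
gives also $|L_kv+\ii L_kw|\le\|v+\ii w\|$ for $v,w\in V_k$. For complex $a_j$, let $v$ and $w$ be the real and imaginary parts of $\sum a_jx_n(\bc_j)$. Then
\[
\Bigl|\sum a_j\varphi(\bc_j)\Bigr|=\lim_{k\to\infty}|L_kQ_kv+\ii L_kQ_kw|\le\|v+\ii w\|.
\]
So again $h(\Omega)\le3$.

In both cases \eqref{quot} shows that $\mathcal H_0=\ell_2$. Uniqueness therefore follows from \eqref{lin} with $n=0$.

It remains to show that $h(\Omega)>2$. The function
\[
\psi(u)=\frac{u_0|u_0|^2}{|u_0|^2+|u_1|^2},\qquad\psi(u)=0\ \text{ if }u_0=u_1=0,
\]
satisfies $\psi(au)=a\psi(u)$ for $a\in\C$. It is smooth in $(u_0,u_1)\ne0$, so by homogeneity it is Lipschitz. Choose $\varepsilon>0$ such that $\varepsilon\psi$ is $1$-Lipschitz, and put
\[
\varphi(\bc)=\varepsilon\psi(x_0(\bc))=\frac{\varepsilon}{1+|c_0|^2}.
\]
Since $a\varphi(\bc)+b\varphi(\bd)=\varepsilon\psi(ax_0(\bc))-\varepsilon\psi(-bx_0(\bd))$, the function $\varphi$ is $2$-contractive at scale $0$. Thus $\varphi\,\omega_0$ has a $2$-positive kernel on all of $\DT$. Suppose that it agrees on $\Omega$ with some $S\in\UT$. Then the polynomial $z\mapsto S(z,\bt)_0$ equals $\varepsilon/(1+|z_0|^2)$ on the closure of a slice, a set of positive measure. By real analyticity they are equal on all of $\C^m$, respectively $\R^m$. This is impossible, as a bounded polynomial is constant.
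\end{proof}

\begin{remark}\label{disk}
The analogue of Theorem \ref{three} in the unit disk fails for every finite size. Let $f(z)=\varepsilon/(z-\frac12)$ on $|z|<\frac14$. Its Pick matrix at distinct points $z_1,\dots,z_N$ is positive if and only if $\|f(T)\|\le1$, where $T$ is the compression of the shift to the span of the corresponding Szeg\H o kernels. The contractions on $\C^N$ with spectrum in $|z|\le\frac14$ form a compact set, on which $(T-\frac12)^{-1}$ is bounded. So for small $\varepsilon$ all $N\times N$ Pick matrices are positive, although $f$ has no analytic extension to the unit disk.
\end{remark}

Finite tests persist on sets whose slices have measure zero.

\begin{theorem}\label{fractal}
Assume that, for infinitely many $m$, some slice $\Omega_{m,\bt}$ contains a product $E_0\times\dots\times E_{m-1}$ of compact subsets of $\C$ of Hausdorff dimension greater than $2/N$. Then $h(\Omega)\le2N+1$.
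\end{theorem}

\begin{proof}
Fix $n$ and such a slice with $m>n$, and let $V$ be the span of \eqref{basis}. By Lemmas \ref{diff} and \ref{scalar}, it suffices to find a random vector in $\Sigma_N^n\cap V$ whose law is absolutely continuous in $V$.

By Frostman's lemma \cite[Chapter 8]{M}, $E_j$ carries a probability measure $\mu_j$ with $\iint|\zeta-\zeta'|^{-2/N}d\mu_j\,d\mu_j<\infty$. In particular $\mu_j$ has no atoms. Let $\nu_j=\mu_j^{\otimes N}$. Since $\|z\|^{-2}\le\prod_i|z_i|^{-2/N}$ on $\C^N$, we have $\iint\|z-z'\|^{-2}d\nu_j\,d\nu_j<\infty$.

For $w\in\C^N$ let $\nu_{j,w}$ be the image of $\nu_j$ under $z\mapsto\sum w_iz_i$. We follow Kaufman's proof \cite{Ka} of Marstrand's projection theorem. If $w$ is a standard Gaussian vector in $\C^N=\R^{2N}$, the Fourier transform of $\nu_{j,w}$ satisfies
\[
\mathbb E\int_\C|\widehat{\nu_{j,w}}(\xi)|^2d\xi=\iint\!\!\int_\C e^{-|\xi|^2\|z-z'\|^2/2}\,d\xi\,d\nu_j\,d\nu_j=2\pi\iint\frac{d\nu_j\,d\nu_j}{\|z-z'\|^2}<\infty.
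\]
Hence $\nu_{j,w}$ is absolutely continuous for almost every $w$.

Now choose independently a standard Gaussian vector $a\in\C^N$ and, for $0\le j<m$, vectors $z^j\in\C^N$ with law $\nu_j$. The points $\bc_i=(z_i^0,\dots,z_i^{m-1},\bt)$ belong to $\Omega$. The coordinates of $\sum_{i=1}^Na_ix_n(\bc_i)$ in the basis \eqref{basis} are
\[
\eta_n=\sum_ia_i,\qquad\eta_{j+1}=\sum_iw_i^jz_i^j\quad(n\le j<m),\qquad\text{where } w_i^j=a_iz_i^n\cdots z_i^{j-1}.
\]
The law of $w^j$ is absolutely continuous, because $w^j$ is the image of $a$ under an independent, almost surely invertible diagonal matrix. The variables $a,z^n,\dots,z^{j-1}$ determine $\eta_n,\dots,\eta_j$ and $w^j$. Given these variables, $\eta_{j+1}$ has the law $\nu_{j,w^j}$, which is almost surely absolutely continuous. By Fubini's theorem and induction, $(\eta_n,\dots,\eta_m)$ has an absolutely continuous law.
\end{proof}

For example, nine points suffice on the set of sequences with entries in the middle-third Cantor set of $[0,\frac12]$. We do not know whether the dependence on the dimension in Theorem \ref{fractal} is optimal.

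\section{Holomorphic functions and Cauchy's formula}\label{s6}
We call $\varphi:\DT\to\C$ \emph{holomorphic} if, for all $\bc,\bd\in\K$, the function $z\mapsto\varphi(\bc+z\bd)$ is holomorphic where it is defined. A $\K$-valued function is called holomorphic if its entries are. Point evaluations of elements of $\UT$ are holomorphic, since their defining series converge locally uniformly. The classical description of the Schur class by a bound on the values cannot be carried over, for the following reason.

\begin{lemma}\label{liou}
Every bounded holomorphic function $\varphi:\DT\to\C$ is constant.
\end{lemma}

\begin{proof}
Let $\bc\in\DT$, and choose $0<\theta<1$ such that $\|\bc^{[k]}\|\le\theta^k$ for all large $k$. For such $k$, let $\bc(z)$ be obtained from $\bc$ by multiplying by $z$ the entries whose index is divisible by $k$. Then $\bc(z)^{[k]}=z\bc^{[k]}$, so $\bc(z)\in\DT$ for $|z|<\theta^{-k}$. By Schwarz's lemma,
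\[
|\varphi(\bc)-\varphi(\bc(0))|\le2\theta^k\sup|\varphi|.
\]
Since $\bc(0)^{[k]}=0$, all complex multiples of $\bc(0)$ lie in $\DT$, and Liouville's theorem gives $\varphi(\bc(0))=\varphi(0)$. Now let $k\to\infty$.
\end{proof}

\begin{proposition}\label{growth}
Let $\varphi:\DT\to\C$ be holomorphic, with $|\varphi(\bc)|\le\|x_n(\bc)\|$ for all $\bc$. Then $\varphi(\bc)=[x_n(\bc),u]$ for some $u\in P_n\ell_2$ with $\|u\|\le1$.
\end{proposition}

\begin{proof}
The function $\varphi$ is bounded and entire in each of $c_0,\dots,c_{n-1}$, so it does not depend on them. After a shift we may assume that $n=0$. For $\bt\in\DT$, the entire function $z\mapsto\varphi(z,\bt)$ of one variable satisfies $|\varphi(z,\bt)|^2\le1+|z|^2\|x_0(\bt)\|^2$. Hence
\[
\varphi(z,\bt)=\varphi(0,\bt)+z\varphi_1(\bt),\qquad|\varphi(0,\bt)|\le1,\quad|\varphi_1(\bt)|\le\|x_0(\bt)\|.
\]
By Lemma \ref{liou}, $\varphi(0,\bt)$ is a constant $\alpha_0$. The function $\varphi_1(\bt)=\varphi(1,\bt)-\alpha_0$ satisfies the same hypotheses as $\varphi$. Iterating, we get
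\[
\varphi(\bc)=\sum_{k<m}\alpha_k\,c_0\cdots c_{k-1}+c_0\cdots c_{m-1}\,\varphi_m(\bc^{(m)}).
\]
The last term has modulus at most $\|P_mx_0(\bc)\|$, which tends to $0$. Thus $\varphi(\bc)=\sum_k\alpha_kc_0\cdots c_{k-1}$. The hypothesis now gives $|\sum\alpha_kv_k|\le\|v\|$ for $v\in\mathcal E$, and by continuity in each $\C^m$ for all finitely supported $v$. So $u=(\overline{\alpha_k})$ has norm at most $1$.
\end{proof}

\begin{theorem}\label{one}
Let $f:\DT\to\K$ be a function.
\begin{enumerate}
\item $f$ is the point evaluation of a Schur multiplier if and only if it is holomorphic and $\cK_f(\bc,\bc)\ge0$ for every $\bc\in\DT$.
\item $f$ is the point evaluation of some $F\in\HT$ if and only if it is holomorphic and there is $\bk\in\K_2$ such that
\[
\overline{f(\bc)}f(\bc)\le K_\bc(\bc)\,\overline\bk\,\bk\qquad\text{for every }\bc\in\DT.
\]
In this case $\|F\|_2$ is the least possible value of $\|\bk\|_2$.
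\end{enumerate}
\end{theorem}

\begin{proof}
(1) The necessity follows from Proposition \ref{NP}. Conversely, for a finitely supported unit vector $v$, the function $[y_n(\cdot),v]$ is holomorphic and bounded in modulus by $\|x_n(\cdot)\|$. By Proposition \ref{growth} it is contractive at scale $n$. Taking the supremum over $v$ gives \eqref{pos} for every $N$, and Proposition \ref{NP} applies.

(2) The inequality says that $|f(\bc)_n|\le|k_n|\,\|x_n(\bc)\|$ for all $n$. If $F\in\HT$, then by \eqref{tail} it holds with $k_n$ equal to the norm of the $n$-th row of $A_F$, and then $\|\bk\|_2=\|F\|_2$. Conversely, Proposition \ref{growth} gives $f(\bc)_n=[x_n(\bc),u^n]$ with $u^n\in P_n\ell_2$ and $\|u^n\|\le|k_n|$. The matrix with rows $\overline{u^n}$ is upper triangular, of Hilbert--Schmidt norm at most $\|\bk\|_2$, and it is the required $A_F$.
\end{proof}

The second statement has no counterpart in the unit disk. There $f(z)=(1-z)^{-1/2}$ satisfies $|f(z)|^2\le2/(1-|z|^2)$, but does not belong to the Hardy space.

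\end{document}
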